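# The augmentation representation of a link group without Markov moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao associated a representation of the link group to every augmentation of the framed cord algebra of a link. He defined it from a braid presentation and used Markov's theorem to show that it does not depend on the braid. We give a short proof of existence and independence together. The link group acts by translation on the functions on paths from the base point to the link. An augmentation determines an invariant subspace, and every braid yields a copy of this one subspace. The proof uses only the skein relation. It works for any generating set of meridians and any coefficient ring.

## 1. Introduction

### Previous results

The framed cord algebra is due to Ng [9]. We use the version of [3], as extended to links in [6]. Given an augmentation of this algebra, one forms a square matrix $R$ of values of cords. One then lets a loop act on the column space of $R$ by inserting it into each cord. Two things need proof: that this rule defines a representation, and that the representation does not depend on the cords used to form $R$.

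For knots and augmentations with $\epsilon(\mu)\ne1$, both were proved by Cornwell [4, Theorem 1.2]. Gao [5] treated the remaining augmentations of knots. There, independence comes from irreducibility or from a classification of simple sheaves; see [6, Remark 2.21].

For links, the result is the main theorem of Gao's paper [6] (Theorem 1.1, consisting of Theorem-Definition 2.16 and Theorem 2.19). The representation can now be reducible. Gao proves existence by inductions on word length. For independence he invokes Markov's theorem, computes how the cords change under conjugation and stabilization, and checks intertwining matrices entry by entry. To my knowledge this is the only existing proof for links. The later papers [7] and [8, §2.1] also work with a chosen braid or a chosen set of meridians.

### What is new

We prove Gao's theorem in full by defining a representation $V$ that involves no braid and identifying each column space with $V$. The whole argument is in Section 3. It uses no Markov moves, no irreducibility, no case distinctions and no lemma from the papers above. Its one outside input is the classical fact that the meridians of the strands of a braid generate the group of its closure.

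The same argument gives three extensions of Gao's statement:

- The braid may be replaced by any finite generating set of meridians.
- The isomorphism between any two choices is given by one formula, and these isomorphisms are compatible with composition.
- The field may be replaced by any unital ring, commutative or not. For knots with $1-\epsilon(\mu)$ invertible, existence over rings is in [4, §3].

### Sources of the method

Realizing a representation on the span of the columns of an invariant kernel is a classical device. It is familiar from reproducing kernels [1], the Gelfand–Naimark–Segal construction and Hankel matrices. Steps 2 and 3 of the proof adapt two standard observations about linear reflection groups [10]: the span of the roots is invariant, and the common kernel of the coroots is fixed. Cornwell used the first to bound the dimension of irreducible knot group representations in which meridians act as pseudo-reflections [4, §1]. The point of this note is that these observations, applied to the values of *all* cords at once, prove the entire theorem.

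## 2. Definitions and statement

Paths are composed from left to right, and $a^{-1}$ is the reverse of $a$. Let $L=K_1\sqcup\dots\sqcup K_r$ be an oriented link in $X=\mathbb R^3$ or $S^3$, and put $\pi=\pi_1(X\setminus L,x_0)$.

Fix a framing curve $\ell_s$ on the boundary of a tubular neighbourhood of each $K_s$, and a marked point $*_s\in\ell_s$. Gao takes the Seifert framing, but any framing will do. Put
$$\Lambda=\bigsqcup_{s=1}^r\big(\ell_s\setminus\{*_s\}\big),$$
a union of $r$ open arcs. For $x\in\Lambda$, let $m^x$ be the positively oriented meridian circle through $x$, viewed as a loop based at $x$.

A *framed cord* is a path in $X\setminus L$ with both ends in $\Lambda$. The *framed cord algebra* $\mathrm{Cord}(L)$ is generated by elements $\lambda_s^{\pm1},\mu_s^{\pm1}$ and by the classes $[c]$ of framed cords up to homotopy through framed cords. Among its defining relations is the *skein relation*
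$$[c\,c']=[c\,m^x\,c']+[c]\,[c'],\qquad\text{where $c$ ends and $c'$ starts at $x$.}\tag{S}$$
The other relations (normalization, meridian and longitude) play no part in the proof.

An *augmentation* is a unital ring homomorphism $\epsilon:\mathrm{Cord}(L)\to k$. We write $\epsilon(c)$ for $\epsilon([c])$. In [6], $k$ is a field. We allow any unital ring and write scalars on the right, so "linear" and "span" refer to right $k$-modules.

A *capping path* is a path $p$ in $X\setminus L$ from $x_0$ to a point $x\in\Lambda$. It determines a meridian $m_p=p\,m^x\,p^{-1}\in\pi$. Call a tuple $\mathbf p=(p_1,\dots,p_n)$ of capping paths a *generating system* if

- **(G1)** the meridians $m_{p_1},\dots,m_{p_n}$ generate $\pi$, and
- **(G2)** every $\ell_s$ contains the endpoint of some $p_i$.

Let $R$ be the $n\times n$ matrix with entries $R_{ij}=\epsilon(p_i^{-1}p_j)$. Let $R_j$ be its $j$-th column, and let $V_{\mathbf p}\subset k^n$ be the span of its columns.

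**Theorem.** *Let $\epsilon:\mathrm{Cord}(L)\to k$ be an augmentation.*

*(a) For every generating system $\mathbf p$, there is a unique representation $\rho_{\mathbf p}:\pi\to GL(V_{\mathbf p})$ such that*
$$\rho_{\mathbf p}(h)\,R_j=\big(\epsilon(p_i^{-1}\,h\,p_j)\big)_{i=1}^n\qquad(h\in\pi,\ 1\le j\le n).\tag{1}$$

*(b) For any two generating systems $\mathbf p$ and $\mathbf q$, possibly of different lengths, there is an isomorphism of representations*
$$T_{\mathbf q\mathbf p}:V_{\mathbf p}\to V_{\mathbf q},\qquad R_j\mapsto\big(\epsilon(q_i^{-1}p_j)\big)_i .$$
*For any third generating system $\mathbf u$, we have $T_{\mathbf u\mathbf q}T_{\mathbf q\mathbf p}=T_{\mathbf u\mathbf p}$.*

### Why this contains Gao's theorem

Gao puts $L$ in the position of a closed $n$-strand braid and takes a disk transverse to the strands. In coordinates on the disk, the link passes through the points $(i,0)$, the framing passes through the unmarked points $(i,-\delta)$, and the base point is $(0,-\delta)$. His path $p_i$ is the segment from the base point to $(i,-\delta)$. His representation $(\rho_\epsilon,V_\epsilon)$ is defined by (1) on the column space of $R$.

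These paths form a generating system. Condition (G2) holds because every component meets the disk. Condition (G1) is classical [2, Theorem 2.2]: the $m_{p_i}$ are the Wirtinger generators at the start of the braid, and each crossing expresses the next Wirtinger generator in terms of earlier ones.

Putting $L$ in braid position involves an ambient isotopy, along which the framing, marked points, cords and augmentation are transported. Equivalently, we keep these fixed and pull the paths $p_i$ back. If the paths then start at a point $x_0'\ne x_0$, choose a path $\tau$ in $X\setminus L$ from $x_0$ to $x_0'$. Replace $p_i$ by $\tau p_i$, and identify the fundamental groups as usual by $h\mapsto\tau h\tau^{-1}$. This changes none of the classes $[p_i^{-1}hp_j]$.

Thus every braid presentation gives a generating system for the same $L$, $x_0$ and $\epsilon$. Part (a) gives [6, Theorem-Definition 2.16], and part (b) gives [6, Theorem 2.19].

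## 3. Proof of the theorem

**Step 1: a representation that involves no generating system.** Let $P$ be the set of capping paths, up to homotopies that fix the initial point and keep the endpoint in $\Lambda$. The group $\pi$ acts on $P$ by concatenation. It therefore acts linearly on the functions $f:P\to k$ by
$$(hf)(a)=f(h^{-1}a).$$
For $b\in P$, define a function $v_b:P\to k$ by
$$v_b(a)=\epsilon(a^{-1}b),$$
and let $V$ be the span of all the $v_b$. Since $(hv_b)(a)=\epsilon(a^{-1}hb)$, we have
$$h\,v_b=v_{hb}.\tag{2}$$
So $V$ is a representation of $\pi$.

For capping paths $a,b,p$, apply (S) to $c=a^{-1}p$ and $c'=p^{-1}b$:
$$\epsilon(a^{-1}b)-\epsilon(a^{-1}m_p\,b)=\epsilon(a^{-1}p)\,\epsilon(p^{-1}b).$$
As an identity of functions of $a$, this reads $v_b-m_pv_b=v_p\cdot v_b(p)$. By linearity,
$$f-m_pf=v_p\cdot f(p)\qquad\text{for all }f\in V.\tag{3}$$

Now fix a generating system $\mathbf p$ and write $m_i=m_{p_i}$. Then
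$$P=\pi p_1\cup\dots\cup\pi p_n.\tag{4}$$
Indeed, by (G2) we can slide the endpoint of any $b\in P$ along $\Lambda$ to the endpoint of some $p_i$, and then $b=(b\,p_i^{-1})\,p_i$.

**Step 2: the functions $v_{p_1},\dots,v_{p_n}$ span $V$.** Let $U$ be their span. By (3), $f-m_if\in U$ for every $f\in V$. So $f\in U$ if and only if $m_if\in U$; that is, $m_iU=U$. By (G1), $U$ is $\pi$-invariant. By (2) and (4), it contains every $v_b$.

**Step 3: a function $f\in V$ that vanishes at $p_1,\dots,p_n$ is zero.** By (3), such an $f$ is fixed by every $m_i$. By (G1) it is fixed by $\pi$, so it is constant on each orbit in $P$. By (4), it is zero.

**Step 4: conclusion.** Consider the evaluation map
$$e_{\mathbf p}:V\to k^n,\qquad f\mapsto\big(f(p_i)\big)_{i=1}^n .$$
It is injective by Step 3. It sends $v_{p_j}$ to $R_j$, so its image is $V_{\mathbf p}$ by Step 2. Transport the action of $\pi$ from $V$ to $V_{\mathbf p}$ along this isomorphism. The resulting representation satisfies
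$$\rho_{\mathbf p}(h)R_j=e_{\mathbf p}(hv_{p_j})=e_{\mathbf p}(v_{hp_j})=\big(\epsilon(p_i^{-1}hp_j)\big)_i ,$$
which is (1). It is unique because the $R_j$ span $V_{\mathbf p}$. This proves (a).

For (b), take $T_{\mathbf q\mathbf p}=e_{\mathbf q}\circ e_{\mathbf p}^{-1}$. This is an isomorphism of representations, it sends $R_j$ to $e_{\mathbf q}(v_{p_j})=\big(\epsilon(q_i^{-1}p_j)\big)_i$, and it satisfies the composition rule. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### Recovering Gao's intertwiner

Conjugating a braid by the Artin generator $\sigma_s$, as in [6], replaces $\mathbf p$ by the system
$$q_s=m_sp_{s+1},\qquad q_{s+1}=p_s,\qquad q_j=p_j\quad(j\ne s,s+1).$$
By (2) and (3), $v_{q_s}=v_{p_{s+1}}-v_{p_s}R_{s,s+1}$. Writing $\widetilde R$ for the matrix of $\mathbf q$, we find that $T_{\mathbf q\mathbf p}$ acts by
$$R_s\mapsto\widetilde R_{s+1},\qquad R_{s+1}\mapsto\widetilde R_s+\widetilde R_{s+1}R_{s,s+1},\qquad R_j\mapsto\widetilde R_j\quad(j\neq s,s+1).$$
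This is the map whose equivariance is checked entry by entry in [6].

### Properties of the representation

Formula (3) also gives short proofs of the known properties of $V$. Parts (i)–(iii) below are [6, Proposition 1.2]. For knots, (iv) and (v) go back to [4, 5].

**Corollary.** *Let $k$ be a field.*

*(i) Every meridian fixes pointwise a subspace of $V$ of codimension at most one.*

*(ii) Let $L_0$ be a sublink. If $\epsilon$ kills all cords starting on $L_0$, or all cords ending on $L_0$, then the meridians of $L_0$ act trivially.*

*(iii) Suppose $L=L_1\sqcup L_2$ and $\epsilon$ kills all cords between $L_1$ and $L_2$, in both directions. Then $V=V_1\oplus V_2$, where the action on $V_t$ factors through $\pi_1(X\setminus L_t)$.*

*(iv) If $n$ meridians generate $\pi$, then $\dim V\le n$.*

*(v) If $L$ is a knot, then $V$ is zero or irreducible.*

*Proof.* Up to inversion, every meridian of $K_s$ is $m_p$ for some $p$ ending on $\ell_s$.

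(i) By (3), $m_p$ fixes every $f\in V$ with $f(p)=0$.

(ii) Let $p$ end on the framing of $L_0$. In the first case $f(p)=0$ for all $f\in V$. In the second case $v_p=0$. Apply (3).

(iii) Let $P_t\subset P$ consist of the paths ending on the framing of $L_t$, and let $V_t$ be the span of the $v_b$ with $b\in P_t$. By (2), $V_t$ is invariant. Its elements vanish outside $P_t$, so $V=V_1\oplus V_2$. By (3), the $m_p$ with $p\notin P_t$ act trivially on $V_t$. By van Kampen's theorem, they generate the kernel of the surjection $\pi\to\pi_1(X\setminus L_t)$.

(iv) After inverting some of them, write the meridians as $m_{p_1},\dots,m_{p_n}$. Condition (G2) is automatic: linking number with $K_s$ is a nonzero homomorphism $\pi\to\mathbb Z$ that kills the meridians of the other components. Now apply Step 2.

(v) Suppose an invariant subspace contains $f\neq0$, and choose $p$ with $f(p)\ne0$. By (3), the subspace contains $v_p$. For a knot, $P$ is a single orbit, so by (2) the subspace is $V$. ∎
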